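# Filtrations on instanton homology from closed surfaces

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Unlinks. 3. The cube and its filtration. 4. Comparing cubes. 5. Reidemeister moves. 6. Examples.

## 1. Introduction

To a diagram $D$ of an oriented link, Khovanov [Kh] attaches a free abelian group $\mathbf C(D)$ with two gradings, $h$ and $q$, and a differential $d_{Kh}$ of bidegree $(1,0)$. Let $\mathcal F^{i,j}$ be the span of the generators with $h\ge i$ and $q\ge j$. A homomorphism has *order* $\ge(a,b)$ if it carries each $\mathcal F^{i,j}$ into $\mathcal F^{i+a,j+b}$. A dagger will denote the mirror image.

Kronheimer and Mrowka [KM2] constructed a spectral sequence from $Kh(K^\dagger)$ to the singular instanton homology $I^\sharp(K)$, using the grading $h$ alone. In [KM3] they showed that $q$ also survives, as a filtration. We give a shorter proof of this result.

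**Theorem 1.1** ([KM3]). *Let $D$ be a diagram of an oriented link $K\subset\mathbb R^3$. The group $\mathbf C(D^\dagger)$ carries a differential $d_\sharp$ of order $\ge(1,0)$, with homology $I^\sharp(K)$, such that $d_\sharp-d_{Kh}$ has order $\ge(1,2)$.*

As in [KM3], $d_\sharp$ is the differential of the instanton cube of resolutions, so it depends on metrics and small perturbations. Our method also proves the accompanying invariance theorem. Let $\mathfrak C$ be the category of finitely generated $(\mathbb Z\oplus\mathbb Z)$-filtered abelian groups with a differential of order $\ge(1,0)$. Its morphisms are the chain maps of order $\ge(0,0)$, modulo homotopies of order $\ge(-1,0)$.

**Theorem 1.2** ([KM3]). *Up to isomorphism in $\mathfrak C$, the complex $(\mathbf C(D^\dagger),d_\sharp)$ is an invariant of the oriented link $K$.*

The original proof of Theorem 1.1 grades the instanton complex of an unlink by Morse index on its representation variety, and derives a dimension formula in terms of that grading. But the edges of the cube are known to be Khovanov's maps in a different basis, which comes from excision. The two bases are compared by examining instantons on the excision cobordism and computing the contribution of the flat ones. Khovanov's differential is then recovered on an associated graded complex.

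We use only the excision basis. Up to sign and a power of $2$, each element of this basis is the invariant of a union of disks and punctured tori, and its degree is the Euler characteristic of that surface. The dual basis has a similar description. A matrix entry of $d_\sharp$ is therefore detected by instantons singular along a *closed* surface, and Theorem 1.1 follows from the index formula for that surface. The Morse grading, the dimension formula involving it, and the comparison of bases all drop out.

For Theorem 1.2, the original proof removes crossings one at a time. It extends both filtrations to the intermediate "pseudo-diagrams" and estimates every map and homotopy in the proof of the skein exact triangle. We remove a whole trivial tangle at once, and estimate a single map by closing up its cobordisms. After a cancellation this map is bijective, and a count of ranks shows that its inverse is filtered.

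Several ingredients come from earlier work. From [KM3] we take three ideas: making the differential of an unlink vanish, combining an index formula with positivity of the action, and sharpening the result by a congruence for non-orientable surfaces. We prove these in the form we need. That paper also closes up a cobordism with disks, to fix the constant in its dimension formula. Disks and punctured tori are used to describe generators by Xie and Zhang [XZ]. Imori, Sano, Sato and Taniguchi [ISST] work in a basis in which the edge maps are exactly Khovanov's, and quote [KM3] for the filtration theorems. Our treatment of the third Reidemeister move by a six-crossing braid and cancellation follows Baldwin [Ba]. Baldwin, Hedden and Lobb [BHL] also deduce invariance from the behavior of unlink diagrams, for the spectral sequence of the $h$-filtration over $\mathbb Z/2$.

The results we quote from [KM2] are labelled (A)–(D). They also underlie [KM3], and none of them concerns the $q$-filtration. Section 2 contains the estimate obtained by closing up, and Section 3 deduces Theorem 1.1. Sections 4 and 5 are needed only for Theorem 1.2. The last section checks the degrees in two small examples.

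## 2. Unlinks

Let $C(L)$ be the instanton complex of a link $L\subset\mathbb R^3$, as defined in [KM2], with integer coefficients. One adds a Hopf link near infinity and takes the Morse complex of $CS+\eta$ on the space of singular connections, where $\eta$ is a holonomy perturbation. The homology is $I^\sharp(L)$. We omit the Hopf link from the notation. The empty link has a single flat connection $\theta$, which is non-degenerate, so there we take $\eta=0$ and $C(\emptyset)=\mathbb Z$.

A connection $A$ on a link cobordism, with critical points as limits, has an *index*, the formal dimension of its moduli space for a fixed metric. It also has an *action*
$$\kappa(A)=\frac1{8\pi^2}\int \operatorname{tr}(F_A\wedge F_A).$$
Both quantities add when cobordisms are composed.

**(A) The index formula** [KM2, Lemma 2.11]. *Regard a closed surface $\Sigma\subset\mathbb R\times\mathbb R^3$ as a cobordism from $\emptyset$ to $\emptyset$. If $A$ has limit $\theta$ at both ends, then*
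$$\operatorname{ind}A=8\kappa(A)+\chi(\Sigma)+\tfrac12\,\Sigma\cdot\Sigma .$$

This is the formula for a closed 4-manifold, applied after the two ends are identified. The normal Euler number $\Sigma\cdot\Sigma$ vanishes if $\Sigma$ is orientable. For a cobordism $S$ between unlinks, $S\cdot S$ will mean the normal Euler number after standard disks are attached to its boundary.

Let $V=\mathbb Z\mathbf v_+\oplus\mathbb Z\mathbf v_-$. Put $Q(\mathbf v_\pm)=\pm1$, and extend $Q$ additively to the monomial basis of $V^{\otimes p}$.

**(B) The homology of an unlink** [KM2, §§5 and 8]. *For a $p$-component unlink $L$, an isotopy to standard position followed by excision gives an isomorphism $\gamma:I^\sharp(L)\to V^{\otimes p}$. Under $\gamma$ the following hold up to sign.*

- *A split cobordism induces the tensor product of the maps of its pieces.*
- *The disk from $\emptyset$ to the unknot sends $1\mapsto\mathbf v_+$.*
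- *The disk from the unknot to $\emptyset$ sends $\mathbf v_-\mapsto1$ and $\mathbf v_+\mapsto 0$.*
- *The standard genus-one cobordism from the unknot to itself sends $\mathbf v_+\mapsto2\mathbf v_-$ and $\mathbf v_-\mapsto0$.*

Given a monomial $x$, let $B_x$ be the split cobordism from $\emptyset$ to $L$ with a disk for each $\mathbf v_+$ in $x$ and a punctured torus for each $\mathbf v_-$. Let $B^x$ be the split cobordism from $L$ to $\emptyset$ with a punctured torus for each $\mathbf v_+$ and a disk for each $\mathbf v_-$. By (B), the invariant of $B_x$ is a non-zero multiple of $x$, and that of $B^x$ is a non-zero multiple of the dual basis element $x^*$. Moreover
$$\chi(B_x)=Q(x),\qquad \chi(B^x)=-Q(x).\tag{1}$$

To use these surfaces at the chain level we need two observations about perturbations. They rest on two standard properties of holonomy perturbations [KM1, §3]: they approximate any smooth function on a compact manifold of irreducible connections, and they and their gradients are bounded independently of the connection.

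**Lemma 2.1.** *An unlink $L$ has arbitrarily small regular perturbations for which the differential of $C(L)$ is zero.*

*Proof.* The flat connections form a copy of $(S^2)^p$, with one factor for the holonomy around each component. The kernel of the Hessian is $H^1$ of the orbifold group $(\mathbb Z/2)^2*\mathbb Z/2*\dots*\mathbb Z/2$ with coefficients in $\mathfrak{su}(2)$. This has dimension $(3+2p)-3=2p$, so the critical set is Morse–Bott.

Choose $\eta$ to restrict to a Morse function on $(S^2)^p$ with only even indices. For small $t>0$, the critical points of $CS+t\eta$ are non-degenerate and all have the same degree mod $2$. This persists after a further small perturbation that makes the trajectories regular. The differential has odd degree, so it vanishes. ∎

With such a perturbation we identify $C(L)=I^\sharp(L)$ with $V^{\otimes p}$ by $\gamma$.

**Definition 2.2.** A *counting map* along a cobordism $S$ from $L$ to $L'$ is a map $C(L)\to C(L')$ that counts, with signs, the perturbed instantons of index $-g$ on $S$ over a $g$-dimensional family of metrics. The family is compactified by broken metrics, as in [KM2]. The *weight* of the map is $\chi(S)+g$. For a composite of counting maps, we compose the cobordisms and add the weights.

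**Lemma 2.3.** *Fix a cobordism, such a family of metrics, and $\epsilon>0$. If the perturbations are small enough, every solution has $\kappa\ge-\epsilon$.*

*Proof.* Uniformly over the family, the cobordism consists of a bounded number of cylinders (the ends and the necks) and a remainder of bounded size. On a cylinder the equation is the downward gradient flow of some $CS+\eta$. The drop in $CS$ there is at least $-2\sup|\eta|$, and it is a fixed positive multiple of the action on that cylinder. On the remainder the action is bounded below by a fixed multiple of $-\|F_A^+\|^2_{L^2}$. The equation identifies $F_A^+$ with the perturbing term, which is uniformly small. ∎

**Proposition 2.4.** *Let $L$ and $L'$ be unlinks, perturbed as in Lemma 2.1. Let $m:C(L)\to C(L')$ be a composite of counting maps, with cobordism $S$ and weight $e$. Suppose that the perturbations are small enough for the given metrics. If the monomial $y$ occurs in the image $m(x)$ of the monomial $x$, then*
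$$Q(y)-Q(x)=e+\tfrac12\,S\cdot S+8\kappa\quad\text{with }\kappa\ge0.\tag{2}$$
*Here $\kappa$ is the action of a connection as in (A), for a closed surface $\Sigma$ with $\Sigma\cdot\Sigma=S\cdot S$.*

*Proof.* Put $\Sigma=B_x\cup S\cup B^y$. The composite
$$\mathbb Z\xrightarrow{\ B_x\ }C(L)\xrightarrow{\ m\ }C(L')\xrightarrow{\ B^y\ }\mathbb Z$$
is non-zero. So there is a chain of solutions with matching limits, one for each factor, beginning and ending at $\theta$. Splicing them gives a connection for $\Sigma$ whose action $\kappa$ is the sum of their actions. Its index is minus the total dimension of the families of metrics, which is $\chi(S)-e$. By (A) and (1),
$$\chi(S)-e=8\kappa+Q(x)+\chi(S)-Q(y)+\tfrac12\,S\cdot S .$$
This is the equality in (2), and it shows that $16\kappa$ is an integer. Only finitely many cobordisms occur as $x$ and $y$ vary, so Lemma 2.3 gives $\kappa>-1/16$ for small perturbations. Hence $\kappa\ge0$. ∎

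Note that the intermediate links of the composite $m$ are arbitrary.

## 3. The cube and its filtration

Let $N$ be a set of crossings in a diagram $D$ of $K$. For $v\in\{0,1\}^N$, let $K_v$ be the link obtained by resolving these crossings according to $v$. Our convention is that the oriented resolution of a positive crossing is its $0$-resolution. Write $|v|$ for the sum of the coordinates. For $v\ge u$ there is a cobordism $S_{vu}$ from $K_v$ to $K_u$ with $|v-u|$ saddles.

**(C) The cube** [KM2, Theorem 6.8 and §8]. *The group $\mathbf C(K,N)=\bigoplus_vC(K_v)$ has a differential $\sum_{v\ge u}f_{vu}$ with homology $I^\sharp(K)$. Up to sign, $f_{vv}$ is the differential of $C(K_v)$. For $v\ne u$, the term $f_{vu}$ is a counting map along $S_{vu}$ over a family of dimension $|v-u|-1$.*

*If $N$ contains every crossing of $D$, then the isomorphisms $\gamma$, with suitable signs, identify $\bigoplus_v I^\sharp(K_v)$ with $\mathbf C(D^\dagger)$. They identify the sum of the maps induced by the edges, $|v-u|=1$, with $d_{Kh}$.*

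Suppose that $D$ has $n_\pm$ crossings of each sign, and writhe $w(D)=n_+-n_-$. On the summand indexed by $v$, Khovanov's gradings for $D^\dagger$ are
$$h=n_--|v|,\qquad q=h+Q-w(D).\tag{3}$$
The parity of $q$ is constant, because each edge changes the number of circles by one.

*Proof of Theorem 1.1.* Let $N$ contain every crossing, and choose small perturbations as in Lemma 2.1. Then $f_{vv}=0$ and $\mathbf C(K,N)=\mathbf C(D^\dagger)$. Let $d_\sharp$ be the differential in (C). Its homology is $I^\sharp(K)$, and
$$d_\sharp-d_{Kh}=\sum_{|v-u|\ge2}f_{vu}.$$
Each $f_{vu}$ has weight $-1$. The surface $S_{vu}$ is made of planar saddles, so it is orientable and $S_{vu}\cdot S_{vu}=0$. Proposition 2.4 therefore gives
$$Q(y)-Q(x)\ge-1\quad\text{whenever $y$ occurs in }f_{vu}(x).\tag{4}$$
By (3), a term with $|v-u|=k\ge 2$ raises $h$ by $k$ and raises $q$ by at least $k-1>0$. Since $q$ has constant parity, it raises $q$ by at least $2$. ∎

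## 4. Comparing cubes

The maps between different cubes involve non-orientable surfaces, for which we sharpen Proposition 2.4.

**Lemma 4.1.** *In the situation of (A), $\ 8\kappa(A)\equiv\frac12\Sigma\cdot\Sigma\pmod 4$.*

*Proof.* The possible topological types of $A$ differ by adding instantons and monopoles, which changes $8\kappa$ by multiples of $4$ [KM2, §2]. So we may take $A$ to be the connected sum of the constant connection $\theta$ with a singular connection on $(S^4,\Sigma)$ that lifts to $SU(2)$ away from $\Sigma$.

The latter connection pulls back to a smooth $SO(3)$ connection on the double branched cover, in a bundle with $p_1=-8\kappa$. Its lift to $SU(2)$ has limiting holonomy $-1$ around the branch surface $\tilde\Sigma$, so $w_2$ is dual to $[\tilde\Sigma]$. Hence $p_1\equiv\mathcal P[\tilde\Sigma]$ mod $4$, where $\mathcal P$ is the Pontryagin square [DW].

A closed surface $F$ in a closed oriented 4-manifold satisfies the generalized Whitney congruence $\mathcal P[F]\equiv F\cdot F+2\chi(F)$ mod $4$ [Ya, KS]. Put $\sigma=\tilde\Sigma\cdot\tilde\Sigma=\frac12\Sigma\cdot\Sigma$. In $S^4$ the congruence gives $2\chi(\Sigma)\equiv-2\sigma$. In the cover it then gives $-8\kappa\equiv\sigma-2\sigma=-\sigma$. ∎

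**Corollary 4.2.** *In Proposition 2.4, suppose that $S\cdot S<8$. Then $Q(y)-Q(x)-e-S\cdot S$ is a non-negative multiple of $4$.*

*Proof.* This number is $8\kappa-\frac12S\cdot S$, which is a multiple of $4$ greater than $-4$. ∎

In particular, a term of $d_\sharp$ that raises $h$ by $k$ changes $q$ by $k-1$ mod $4$. So $k$ is odd, and $(-1)^h$ anticommutes with $d_\sharp$.

We shall use two kinds of maps between cubes. Each commutes or anticommutes with the differentials. Give an unresolved crossing the label $2$, so that there are single saddles from $2$ to $1$, from $1$ to $0$, and from $0$ back to $2$.

**(D) Adding a crossing** [KM2, §§6–7]. *If $N=N'\sqcup\{c\}$, then for compatible auxiliary choices there is a quasi-isomorphism $\mathbf C(K,N')\to\mathbf C(K,N)$. Its components are counting maps of weight $-1$ along the cobordisms $S_{vu}$ with $v\ge u$, $v(c)=2$ and $u(c)\in\{0,1\}$. At $c$, the composite cobordism $2\to1\to0$ is the connected sum of the reverse of the saddle $0\to2$ with a projective plane of normal Euler number $+2$.*

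The second kind is the usual *continuation map* between two copies of $\mathbf C(K,N)$ made with different auxiliary choices. To construct it, treat the change of choices as one more coordinate of the cube in (C), whose edges are cylinders. The square-zero identity for this larger cube says that its components from the first copy to the second form an anti-chain map. The component from $v$ to $u$ uses a family of dimension $|v-u|$, recording the times of the saddles relative to the change, so it has weight $0$. The components with $v=u$ are the ordinary Floer continuation maps, so the whole map is a quasi-isomorphism.

**Definition 4.3.** A tangle diagram $T$ in a disk is *erasable* if it is empty, a single curl, the two-crossing tangle of the second Reidemeister move, or a six-crossing braid diagram of the trivial 3-strand braid.

An erasable tangle is isotopic rel boundary to a tangle without crossings. Let $n$ be its number of crossings and $w$ its writhe. However the strands are oriented, $w$ is the same: it is $\pm1$ for a curl and $0$ otherwise. In every case $n+w\le6$.

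Suppose that $D$ contains an erasable tangle $T$. Let $D'$ be the diagram in which $T$ is replaced by the crossingless tangle, and let $N'$ be its set of crossings. Write $\mathbf C$ and $\mathbf C'$ for complexes constructed in Section 3 from $D$ and $D'$. Both decompose according to the resolution of $N'$:
$$\mathbf C=\bigoplus_{v\in\{0,1\}^{N'}}\mathbf C_v,\qquad \mathbf C'=\bigoplus_{v\in\{0,1\}^{N'}}\mathbf C'_v .$$
Here $\mathbf C'_v$ is a single vertex and $\mathbf C_v$ is an $n$-dimensional face. Call a map *triangular* if its block from $v$ to $u$ vanishes unless $v\ge u$. Put $\delta=q-h$, which by (3) is $Q$ minus the writhe of the diagram.

**Proposition 4.4.** *For small enough perturbations there is a triangular chain map $\Phi:\mathbf C'\to\mathbf C$ that does not lower $\delta$, and whose diagonal blocks are quasi-isomorphisms.*

*Proof.* An ambient isotopy supported near $T$ identifies $\mathbf C'$ with a cube $\mathbf C(K,N')$. Add the crossings of $T$ one by one using (D), inserting continuation maps to match the auxiliary choices. Let $\Phi$ be the composite, preceded by $(-1)^h$ if this is needed to make it a chain map. Each factor is triangular. Its diagonal block at $v$ is the same construction for the link $K_v$, and so is a quasi-isomorphism.

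The map $\Phi$ is a sum of composites of counting maps between unlinks, each composite of weight $-n$. We claim that the cobordism $S$ of each composite satisfies
$$S\cdot S=n+w.\tag{5}$$
The direction of projection gives a normal vector field on $S$ away from the $n$ saddles of type $2\to1$. These saddles share a local model, so each contributes the same amount $\alpha$ to the relative Euler number. At the outgoing end the vector field is the framing given by spanning disks. At the incoming end, which is an unlink whose diagram has only the crossings of $T$, it differs from that framing by $w$ twists in total. Thus $S\cdot S=\alpha n+\beta w$ for universal constants $\alpha$ and $\beta$.

To find the constants, take an unknot with one curl. If the curl is negative, the saddle $2\to1$ is a pair of pants, so $\alpha-\beta=0$. If it is positive, the saddle $0\to2$ is a pair of pants, so the last sentence of (D) gives $\alpha+\beta=2$. This proves (5).

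Since $n+w<8$, Corollary 4.2 shows that $\Phi$ changes $Q$ by at least $-n+(n+w)=w$. As $w(D)=w(D')+w$, it does not lower $\delta$. ∎

## 5. Reidemeister moves

We keep the notation of Proposition 4.4. The rest of the argument is algebra.

**Proposition 5.1.** *For small enough perturbations, $\mathbf C$ and $\mathbf C'$ are isomorphic in $\mathfrak C$.*

*Proof.* Say that a map has *level* $j$ if it is triangular, changes $h$ by at least $j$, and changes $\delta$ by at least $-j$. Levels add under composition, and a map of level $j$ has order $\ge(j,0)$. By (4), the differential $d=d_\sharp$ of $\mathbf C$ has level $1$.

We first cancel the edges belonging to $T$. Let $d_0$ be the sum of these edge maps. Up to a shift in bigrading, $(\mathbf C_v,d_0)$ is the Khovanov complex of a diagram of an unlink. With the same shift, $\mathbf C'_v$ is the Khovanov complex of a crossingless diagram of that unlink. By the invariance of Khovanov homology [Kh], the homology of $(\mathbf C_v,d_0)$ is isomorphic to $\mathbf C'_v$ as a bigraded group. In particular it is free. So there is a splitting
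$$\mathbf C=H\oplus X\oplus Y,$$
compatible with $v$, $h$ and $q$, in which $d_0$ maps $X$ isomorphically onto $Y$ and vanishes on $H\oplus Y$. Each $H_v$ is isomorphic to $\mathbf C'_v$ as a bigraded group.

The block of $d$ from $X$ to $Y$ has the form $d_0(1+\nu)$, where $\nu$ has level $0$. Every term of $\nu$ strictly raises $h$ or strictly lowers $v$, so $\nu$ is nilpotent. Define
$$s=(1+\nu)^{-1}d_0^{-1}\operatorname{pr}_Y:\mathbf C\to X,\qquad \Pi=1-ds-sd .$$
Then $s$ has level $-1$, $s^2=0$, and $sd$ is the identity on $X$. It follows that $\Pi$ is an idempotent chain map which kills $X$ and takes values in $\ker s=H\oplus X$. So the maps $\pi=\operatorname{pr}_H\Pi$ and $\iota=\Pi|_H$, both of level $0$, satisfy
$$\pi\iota=1,\qquad \iota\pi=1-ds-sd.\tag{6}$$
Give $H$ the differential $\pi d\iota$, of level $1$. Then $\pi$ and $\iota$ are chain maps, and by (6) they are inverse isomorphisms in $\mathfrak C$. All the maps in (6) are triangular, so the same identities hold for their diagonal blocks. Hence the diagonal blocks of $\pi$ are quasi-isomorphisms.

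Now consider $\psi=\pi\Phi:\mathbf C'\to H$. On both $\mathbf C'_v$ and $H_v$, the grading $h$ has the constant value $n_-(D')-|v|$. This has two consequences. First, the triangular map $\psi$ does not lower $h$. It does not lower $\delta$ either, so it has order $\ge(0,0)$. Second, the diagonal blocks of both differentials vanish. The diagonal blocks of $\psi$ are quasi-isomorphisms, so they are isomorphisms, and $\psi$ is bijective.

Finally, $\psi(\mathcal F^{i,j}\mathbf C')$ is a direct summand of $H$. It is contained in $\mathcal F^{i,j}H$ and has the same rank, so the two are equal. Thus $\psi^{-1}$ also has order $\ge(0,0)$. ∎

*Proof of Theorem 1.2.* Fix a diagram and its metrics. Proposition 5.1 with $T$ empty gives a threshold below which the isomorphism class of the complex is independent of the perturbations. We take "small" in the construction of $d_\sharp$ to include this condition. We may then shrink the perturbations further whenever a comparison requires it.

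The same case of the proposition shows independence of the metrics and the other auxiliary choices. A planar isotopy transports the whole construction. The first two Reidemeister moves insert or erase an erasable tangle, so Proposition 5.1 applies to them.

Ignoring orientations, a third Reidemeister move replaces a 3-strand braid word $b$ of length three by another such word $b'$ representing the same braid. It factors as
$$b\ \longrightarrow\ b\,(b'^{-1}b')=(b\,b'^{-1})\,b'\ \longrightarrow\ b'.$$
Each step inserts or erases a six-crossing diagram of the trivial braid, so Proposition 5.1 applies again. ∎

## 6. Examples

The two one-crossing diagrams of the unknot illustrate the degrees in Section 4. In both cases $\mathbf C'=V$ and $\Phi$ has weight $-1$.

**The negative curl.** The complex $\mathbf C$ is the multiplication $V\otimes V\to V$, and $H$ is its kernel, in $Q$-degrees $0$ and $-2$. The leading term of $\psi$ changes $Q$ by $-1$. Since $S\cdot S=0$, equation (2) gives $\kappa=0$.

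**The positive curl.** The complex is the comultiplication $V\to V\otimes V$, and $H$ is isomorphic to its cokernel, in $Q$-degrees $2$ and $0$. The leading term of $\psi$ changes $Q$ by $+1$. Now $S\cdot S=2$, and (2) gives $\kappa=1/8$. This is the least non-negative action that Lemma 4.1 allows.
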